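# Four heteroclinic limits of traveling waves in the spatially extended Rock–Paper–Scissors model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical continuation and approximate return maps have suggested that periodic traveling waves of the Rock–Paper–Scissors reaction–diffusion model run from a Hopf bifurcation to one of three heteroclinic bifurcations. We prove, for all removal rates $\sigma>0$ and replacement rates $\zeta\ge0$, that the branch reaches every wavelength above the Hopf wavelength, and we classify its long-wavelength limits. There are four types rather than three, and all four occur. In the new type, the third species grows in the depleted zone inside the front between the other two, and the wavespeed is fixed by a zero eigenvalue of a Schrödinger operator. On an open set of parameters this is the only type, and long waves are strictly faster than the slowest two-species front.

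## Introduction

Three populations compete cyclically when each displaces one rival and is displaced by the other. If they are well mixed, they can approach a heteroclinic cycle of single-species states [1]. If they can move, they form traveling waves and spirals [2]. A standard mean-field description [3] is

$$
\begin{aligned}
a_t&=a(1-\rho-(\sigma+\zeta)b+\zeta c)+\nabla^2a,\\
b_t&=b(1-\rho-(\sigma+\zeta)c+\zeta a)+\nabla^2b,\\
c_t&=c(1-\rho-(\sigma+\zeta)a+\zeta b)+\nabla^2c,
\end{aligned}\tag{1}
$$

where $\rho=a+b+c$, and $\sigma>0$ and $\zeta\ge0$ are the rates of removal and replacement. The coexistence state has total density $\rho_*=3/(3+\sigma)$. Its eigenvalues are $-1$ and $k_H^2\pm i\Omega_H$, where

$$
k_H^2=\frac{\sigma}{2(3+\sigma)},\qquad \Omega_H=\frac{\sqrt3(\sigma+2\zeta)}{2(3+\sigma)}.
$$

Postlethwaite and Rucklidge [4] computed the relation between the wavespeed $\gamma$ and wavelength $\Lambda$ of the periodic waves that form the far field of a spiral. Their branches start at $\Lambda_H=2\pi/k_H$. They end, as $\Lambda\to\infty$, in a heteroclinic bifurcation of resonance, Belyakov–Devaney or orbit flip type. The same authors later analyzed this trio with an approximate Poincaré map [5], and the spectra of the waves were computed in [6]. Related rigorous work treats the bifurcation of rotating waves in a disc [7] and periodic waves in the limit of infinitely strong competition [8].

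Two questions remain. Does the branch always extend from the Hopf point to infinite wavelength? Is the list of three endings complete? We show that the first answer is yes and the second is no.

Our main tool is an identity that makes the phase of every positive periodic wave strictly increasing. It gives global existence (Theorem 1) and a classification of the long-wavelength limits into four types (Theorem 2). We then prove the previously predicted limiting speeds in several parameter ranges, including all $\zeta\ge1$ (Theorem 3). Finally, we show that none of the three known endings occurs near $(\sigma,\zeta)=(33/2,3/4)$ (Theorem 4). No simulations are used.

## Analysis of traveling waves

Put $\xi=x+\gamma t$ with $\gamma>0$, and write

$$
\mathcal Lu=u''-\gamma u',\qquad \alpha=1+\sigma+\zeta,\qquad \beta=1-\zeta,\qquad \delta=\alpha-\beta .
$$

Traveling waves of (1) satisfy

$$
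\mathcal La+af_a=\mathcal Lb+bf_b=\mathcal Lc+cf_c=0,\tag{2}
$$

where $f_a=1-a-\alpha b-\beta c$, and $f_b,f_c$ follow by cyclic permutation. Define the phase $\phi$ by

$$
Z=a+jb+j^2c=|Z|e^{i\phi},\qquad j=e^{2\pi i/3}.
$$

A *cyclic wave* is a positive $\Lambda$-periodic solution with $b(\xi)=a(\xi-L)$ and $c(\xi)=a(\xi+L)$, where $L=\Lambda/3$, for which $Z$ winds once counterclockwise around $0$ per period. Its least period is therefore $\Lambda$, and its temporal frequency is $\Omega=2\pi\gamma/\Lambda$.

A *front* is a solution $(A,B,0)$ with $A,B>0$ that runs from $(1,0,0)$ at $-\infty$ to $(0,1,0)$ at $+\infty$. We write $\gamma_F$ for the infimum of the speeds of fronts. With the notation of Table 1, a front is *steep* if $\gamma>2\sqrt\zeta$ and $B'/B\to\lambda_e^{++}$ at $-\infty$.

**Table 1.** Non-radial eigenvalues of the single-species equilibria, labeled as in [4].

| Label | Growth rate $f_0$ | Roots of $\lambda^2-\gamma\lambda+f_0$ |
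|---|---|---|
| Contracting | $-(\sigma+\zeta)$ | $\lambda_c^-<0<\gamma<\lambda_c^+$ |
| Expanding, $\gamma\ge2\sqrt\zeta$ | $\zeta$ | $0\le\lambda_e^+\le\gamma/2\le\lambda_e^{++}$ |

We use two elementary facts repeatedly. First, if $y$ and $h$ are bounded, then

$$
y'=\gamma y-h\quad\Longrightarrow\quad y(\xi)=\int_0^\infty e^{-\gamma\tau}h(\xi+\tau)\,d\tau.\tag{3}
$$

Second, if $u>0$ solves $\mathcal Lu+fu=0$ on $\mathbb R$, then $p=u'/u$ solves

$$
p'=\gamma p-p^2-f.\tag{4}
$$

If $f\ge-(\sigma+\zeta)$, then $\lambda_c^-\le p\le\lambda_c^+$, since otherwise $p$ blows up.

Suppose also that $f$ is close to a constant $f_0$ on an interval. On any range of $p$ away from the roots of $p^2-\gamma p+f_0$, the derivative $p'$ has one sign and is bounded away from zero. Thus $p$ spends only a bounded length of $\xi$ away from the roots, however long the interval. In particular, if $f\to f_0$ at either infinity, then $p$ tends to a real root. If the roots are real and distinct, $p$ can cross $\gamma/2$ only upward.

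### The phase and uniform estimates

Below, $C$ denotes positive constants that depend only on $(\sigma,\zeta)$, locally uniformly in $\sigma>0$, $\zeta\ge0$. Constants $C_r$ may also depend on $r$.

**Lemma 1.** *Every nonconstant positive periodic solution of (2) satisfies*

$$
\rho_*\le\rho\le1,\qquad \rho-\rho_*\le\tfrac\sigma3\max|Z|^2,\qquad Z\ne0,\qquad \phi'>0.
$$

*The logarithmic derivatives of $a,b,c$ lie in $[\lambda_c^-,\lambda_c^+]$.*

*Proof.* Since $|Z|^2=\rho^2-3(ab+bc+ca)$, adding the equations gives

$$
\mathcal L\rho=\rho(\rho/\rho_*-1)-\tfrac\sigma3|Z|^2.\tag{5}
$$

Evaluating (5) at the extrema of $\rho$, and using $0\le|Z|\le\rho$, gives the bounds on $\rho$. Hence $f_a,f_b,f_c\ge-(\sigma+\zeta)$, which bounds the logarithmic derivatives.

With sums over cyclic permutations, put

$$
K=\sum(ab'-a'b)=\tfrac2{\sqrt3}\operatorname{Im}(\bar ZZ').
$$

From $f_b-f_a=\zeta a+(\sigma+\zeta)b-\delta c$ we obtain

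$$
K'=\gamma K-D,\qquad D=\zeta\Big(\sum a^2b-3abc\Big)+(\sigma+\zeta)\Big(\sum ab^2-3abc\Big).\tag{6}
$$

By the arithmetic–geometric mean inequality, $D\ge0$, with equality only where $a=b=c$. If $D\equiv0$, then $Z\equiv0$ and $\rho\equiv\rho_*$, so the solution is constant. Otherwise (3) gives $K>0$ everywhere. ∎

Let $m(\xi)$ be the second largest of the three densities.

**Lemma 2.** *The following hold uniformly over all cyclic waves.*

1. *$C^{-1}\le\gamma\le C$ and $\Lambda\ge C^{-1}$.*
2. *Wherever $m\ge r>0$, we have $\phi'\ge C_r^{-1}$ and $|Z'|\le C_r|Z|$.*
3. *As $m(\xi)\to0$, the largest density at $\xi$ tends to $1$ and its derivative tends to $0$.*

*Proof.* We first bound $\gamma$ above. Let $\langle\cdot\rangle$ denote the mean over a period, and let $p_a=a'/a$. The growth rates are bounded, so we may suppose that they are less than $\gamma^2/4$. Then $p_a<\gamma/2$, because $p_a$ is periodic, has mean zero and can cross $\gamma/2$ only upward. Multiplying (4) by $p_a$ and averaging gives $\frac\gamma2\langle p_a^2\rangle\le\langle p_af_a\rangle$. Averaging (4) itself, we find

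$$
0<(3+\sigma)\langle\rho-\rho_*\rangle=\sum\langle p_a^2\rangle\le\frac4{\gamma^2}\sum\langle f_a^2\rangle\le\frac C{\gamma^2}\big\langle(\rho-\rho_*)^2+|Z|^2\big\rangle.
$$

By (5), the last mean is at most $C\langle\rho-\rho_*\rangle$. Thus $\gamma\le C$, and the logarithmic derivatives are uniformly bounded.

The reaction term in the equation for $Z$ vanishes on the diagonal $a=b=c$, so $|\mathcal LZ|\le C|Z|$. By Gronwall's inequality, $|Z''|\le C(|Z(\xi)|+|Z'(\xi)|)$ on $[\xi,\xi+1]$. Taylor's formula on a short subinterval then gives

$$
\int_\xi^{\xi+1}|Z|^2\ge C^{-1}\big(|Z(\xi)|^2+|Z'(\xi)|^2\big).
$$

On the compact set of nonnegative states with $m\ge r$ and $\rho\le1$, the function $\sum ab^2-3abc$ vanishes only on the diagonal. Near the diagonal it equals $\rho|Z|^2/3+O(|Z|^3)$. So $D\ge C_r^{-1}|Z|^2$ on this set. If $m(\xi)\ge r$, then $m\ge r/C$ on $[\xi,\xi+1]$, and (3) yields

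$$
e^{\gamma}K(\xi)\ge\int_\xi^{\xi+1}D\ge C_r^{-1}\big(|Z(\xi)|^2+|Z'(\xi)|^2\big).\tag{7}
$$

Since $\frac{\sqrt3}2K=|Z|^2\phi'\le|Z||Z'|$, this proves part 2.

Next, $\langle Z\rangle=0$ and $\langle|Z'|^2\rangle=-\operatorname{Re}\langle\bar Z\mathcal LZ\rangle\le C\langle|Z|^2\rangle$. Wirtinger's inequality gives $\Lambda\ge C^{-1}$.

Because $Z$ winds once, (6) gives

$$
\int_0^\Lambda D=\gamma\int_0^\Lambda K\le C\gamma\max|Z|^2.
$$

Take $r=\rho_*/4$, and note that $m\ge\rho_*/3$ where $\phi=\pi/3$. If $m\ge r$ everywhere, apply (7) at a maximum of $|Z|$. Otherwise apply it at a point where $m=r$. There the largest density is at least $2r$, so $|Z|\ge C^{-1}$. In both cases $\int_0^\Lambda D\ge C^{-1}\max|Z|^2$, and so $\gamma\ge C^{-1}$.

For part 3, translate a sequence of waves so that $m(0)\to0$. In any local limit, two components vanish identically. The third solves $\mathcal Lu+u(1-u)=0$ with $\rho_*\le u\le1$. It is nondecreasing by (3), and its limit at $-\infty$ must be $1$. Hence $u\equiv1$. ∎

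### The branch from the Hopf bifurcation

**Theorem 1.** *For every $\sigma>0$ and $\zeta\ge0$, a connected branch of cyclic waves leaves the Hopf point and contains waves of every wavelength $\Lambda>\Lambda_H$. It also contains waves of every frequency $\Omega\in(0,\Omega_H)$.*

*Proof.* Write $a(\xi)=\rho_*/3+\epsilon v(\theta)$, where $\theta=k\xi$ and $v$ is $2\pi$-periodic. Put $v_\pm=v(\cdot\pm2\pi/3)$ and $z=v+jv_-+j^2v_+$, so that $Z=\epsilon z$. With $\epsilon$ as parameter, we solve

$$
k^2v''-\Omega v'=(\rho_*/3+\epsilon v)(v+\alpha v_-+\beta v_+),\qquad z(0)=1\tag{8}
$$

for $(v,k,\Omega)\in C^0(\mathbb R/2\pi\mathbb Z)\times\mathbb R^2$. We work in the open set $\mathcal O$ where $k,\Omega>0$, $a>0$, and $z$ is nowhere zero with winding number one. Inverting $1-k^2\partial_\theta^2+\Omega\partial_\theta$ turns (8) into a fixed-point problem that is compact on bounded sets with $k$ bounded away from zero.

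At $\epsilon=0$ the Fourier modes $e^{in\theta}$ decouple. Modes with $n\equiv0\pmod3$ cannot occur. A mode with $n\equiv1$ requires $k^2n^2=k_H^2$ and $\Omega n=\Omega_H$, and the remaining modes are conjugates of these. Thus $z=e^{in\theta}$ for a single $n$, and the only solution in $\mathcal O$ is

$$
(v,k,\Omega)=(\tfrac23\cos\theta,\,k_H,\,\Omega_H).
$$

This solution is nondegenerate. Variations of $k$ and $\Omega$ span the cokernel of the linear operator, which consists of the modes $\pm1$, and the condition on $z(0)$ removes its kernel.

For a compact fixed-point problem with a unique, nondegenerate solution at $\epsilon=0$, the Leray–Schauder continuation theorem [9] says that the component of solutions through that point in $\mathcal O\cap\{\epsilon\ge0\}$ is not compact.

Suppose that $\Lambda=2\pi/k$ is bounded on this component. By Lemma 2, $k$ and $\Omega$ are bounded above and away from zero. The bounded logarithmic derivatives keep all densities away from zero. Part 2 of that lemma then bounds $\max|Z|$ by a constant times $|Z(0)|=\epsilon\le1$. Since $3\epsilon v=\rho-\rho_*+2\operatorname{Re}Z$, Lemma 1 bounds $v$, and (8) bounds it in $C^2$.

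At any limit point, $z$ is nowhere zero. This follows from Lemma 1 if $\epsilon>0$, and from $z=e^{in\theta}$ if $\epsilon=0$. The winding number therefore passes to the limit, which lies in $\mathcal O$. So the component is compact, a contradiction.

Hence $\Lambda$ is unbounded on the component, and $\Omega=2\pi\gamma/\Lambda$ has infimum zero. Both claims follow by connectedness. ∎

### The heteroclinic limits

**Theorem 2.** *Take any sequence of cyclic waves with $\Lambda\to\infty$, translated so that $\phi(0)=\pi/3$. Along a subsequence, the speeds converge to a positive $\gamma\ge2\sqrt\zeta$, the waves converge locally to a front $(A,B,0)$, and $c/c(0)$ converges locally to a positive solution of*

$$
\mathcal L\psi+(1-\alpha A-\beta B)\psi=0.\tag{9}
$$

*The limit satisfies $\lambda_e^+\le-\lambda_c^-$ and has one of the four types in Table 2. The same holds if $(\sigma,\zeta)$ varies along the sequence and converges to a point with $\sigma>0$.*

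**Table 2.** The four limits. In the last three, $\gamma>2\sqrt\zeta$.

| Type | Front | Limits of $\psi'/\psi$ at $-\infty$ and $+\infty$ |
|---|---|---|
| Belyakov–Devaney | $\gamma=2\sqrt\zeta$ | no condition |
| Orbit flip | steep | no condition |
| Resonance | not steep | $\lambda_c^-$ and $\lambda_e^+$, with $\lambda_e^+=-\lambda_c^-$ |
| Locking | not steep | $\lambda_c^+$ and $\lambda_e^+$ |

*Proof.* On $[0,L]$ the phase increases from $\pi/3$ to $\pi$. By Lemma 2, there are points with $m<r$ within distance $C_r$ of each end. For small $r$ we have $|\phi-2\pi/3|\le Cr$ at these two points, and hence between them.

An intermediate point with $m\ge r_1$ would force a phase gain depending only on $r_1$ over a unit interval containing it. This is impossible if $r$ is small enough. Part 3 of Lemma 2 now gives

$$
\lim_{R\to\infty}\ \limsup_{\Lambda\to\infty}\ \sup_{R\le\xi\le L-R}\big|(a,b,c)-(0,1,0)\big|=0.\tag{10}
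$$

By symmetry, the state is likewise close to $(1,0,0)$ on $[-L+R,-R]$.

Extract a local limit $(A,B,c_\infty)$. It connects these two equilibria, and $A(0)=B(0)>0$. At $+\infty$ we have $A'/A\to\lambda_c^-<0$. If $c_\infty$ were positive, its logarithmic derivative would tend to a nonnegative expanding eigenvalue, so $c_\infty/A\to\infty$. But the limiting phase increases to $2\pi/3$, which forces $c_\infty\le A$ for large $\xi$. Hence $c_\infty\equiv0$.

The ratios $c/c(0)$ have bounded logarithmic derivatives, so a subsequence converges to a positive solution of (9). Since $B'/B$ tends to a real expanding eigenvalue at $-\infty$, we have $\gamma\ge2\sqrt\zeta$.

We now use the balance of decay and growth observed in [4]. Let $q=c'/c$, and let $q_-$ and $q_+$ be its means over $[-L,0]$ and $[0,L]$. Because $c(-L)=a(0)=b(0)=c(L)$,

$$
q_-+q_+=0.
$$

By (10) and the discussion of (4), outside a set of bounded length, $q$ is close to a contracting eigenvalue on the first interval and to an expanding eigenvalue on the second. Thus $\lambda_c^-+\lambda_e^+\le0$.

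Suppose that $\gamma>2\sqrt\zeta$ and the front is not steep. For large $R$, far enough along the sequence,

$$
q(L-R)=\frac{b'(-R)}{b(-R)}<\frac\gamma2.
$$

Since $q$ crosses $\gamma/2$ only upward, $q<\gamma/2$ throughout $[R,L-R]$. Hence $q_+\to\lambda_e^+$, and $\psi'/\psi\to\lambda_e^+$ at $+\infty$.

If $\psi'/\psi\to\lambda_c^-$ at $-\infty$, the same argument on $[-L+R,-R]$ gives $q_-\to\lambda_c^-$, and the limit is a resonance. Otherwise $\psi'/\psi\to\lambda_c^+$, and the limit is of locking type. ∎

In a locking limit, $e^{-\gamma\xi/2}\psi$ is positive and decays at both ends. So zero is the lowest eigenvalue of

$$
-\frac{d^2}{d\xi^2}+\frac{\gamma^2}4-1+\alpha A+\beta B\tag{11}
$$

on $L^2(\mathbb R)$. The profile of $\log c$ has successive slopes $\lambda_c^-$, $\lambda_c^+$ and $\lambda_e^+$. It therefore has a kink followed by the slower of two distinct expansion rates, unlike the three profiles in [4].

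### The limiting wavespeed

All fronts are monotone. Indeed, (5) gives $\rho_*\le A+B\le1$, with $A+B$ not identically $1$ on any interval. Since $f_b=1-A-B+\zeta A$, formula (3) gives $B'>0$. The function $w=-f_a$ satisfies $\mathcal Lw=Aw-\alpha Bf_b$ and has nonnegative limits, so it cannot be negative. Then (3) gives $A'\le0$.

A *barrier* with speed $\gamma_1$ and rate $\lambda$ is a continuous, piecewise smooth pair $(\hat a,\hat b)$ with the following properties. The function $\hat a$ is nonincreasing from $1$ to $0$. The function $\hat b$ increases from $0$ to $1$, with $\hat b'>0$ and $\hat b'/\hat b\to\lambda$ at $-\infty$. In the sense of distributions,

$$
\hat b''-\gamma_1\hat b'+\hat b(1-\hat b-\beta\hat a)\le0,\qquad
\hat a''-\gamma_1\hat a'+\hat a(1-\hat a-\alpha\hat b)\ge0.\tag{12}
$$

The next lemma is a version of the known principle that steep fronts have minimal speed [10, 11]. We prove the form we need by the sliding method [12].

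**Lemma 3.** *Let $\zeta<1$. If there is a barrier with speed $\gamma_1$ and rate $\lambda$, then no steep front has both $\gamma>\gamma_1$ and $\lambda_e^{++}>\lambda$.*

*Proof.* Suppose that such a front exists. Evaluate the barrier at $\xi+h$, and put $U=B-\hat b$ and $V=\hat a-A$. Then

$$
\begin{aligned}
\mathcal LU&>(B+\hat b+\beta A-1)U-\beta\hat bV,\\
\mathcal LV&\ge(\alpha\hat b+\hat a+A-1)V-\alpha AU.
\end{aligned}\tag{13}
$$

Corners of $U$ and $V$ are convex and cannot be maxima. Given a lower bound on $h$, choose $R$ so that on $[R,\infty)$ the coefficients in (13) are close to their limits $1,-\beta,\alpha-1,0$.

We claim that the conditions

$$
U\le0\ \text{ on }(-\infty,R],\qquad V(R)\le0\tag{14}
$$

imply $U,V\le0$ everywhere. On $(R,\infty)$, (13) excludes a positive maximum of $\max(U,2V)$. On $(-\infty,R)$, a positive maximum of $\log(\hat a/A)$ would satisfy $\mathcal L\log(\hat a/A)\ge V-\alpha U>0$, which is also impossible.

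Since $\hat b/B\to\infty$ at $-\infty$, (14) holds for large $h$. There is therefore a least $h$ for which $U,V\le0$ everywhere. At this value, (13) gives first $U<0$ and then $V<0$. So (14) persists for slightly smaller $h$, a contradiction. ∎

Define

$$
\gamma_0=\begin{cases}(\sigma+2\zeta)/\sqrt{2\sigma},&\zeta\ge\sigma/2,\\ \gamma_F,&\zeta<\sigma/2.\end{cases}
$$

**Theorem 3.** *A limit in Theorem 2 has $\gamma=\gamma_0$ unless it is of locking type, in which case $\gamma_0\le\gamma<2$. In each of the following cases locking is impossible, so the speeds of all cyclic waves tend to $\gamma_0$ as $\Lambda\to\infty$.*

1. *$\zeta\ge1$. Here $\gamma_0=2\sqrt\zeta$ if $\zeta\le\sigma/2$.*
2. *$(\sigma+\zeta)^2+(1-\zeta)^2\le1$.*
3. *$0\le\zeta<\zeta_0(\sigma)$, for some $\zeta_0(\sigma)>0$. Here every limit is an orbit flip.*

*Proof.* Substituting $\gamma\lambda_e^+=(\lambda_e^+)^2+\zeta$ in the equation for $\lambda_c^-$ shows that $\lambda_e^+\le-\lambda_c^-$ is equivalent to $(\lambda_e^+)^2\le\sigma/2$. For $\zeta\ge\sigma/2$ this says $\gamma\ge\gamma_0$. Resonance requires $\zeta>\sigma/2$ and $\gamma=\gamma_0$. No front is slower than $2\sqrt\zeta$, so a Belyakov–Devaney limit also has $\gamma=\gamma_0$.

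Now consider orbit flips. If $\zeta\ge1$ and $\gamma>2\sqrt\zeta$, then $f_b\le\zeta<\gamma^2/4$. So $B'/B$, which tends to zero at $+\infty$, cannot cross $\gamma/2$ downward, and no front is steep.

If $\sigma/2\le\zeta<1$, we use an explicit barrier, in the spirit of [13]:

$$
\hat b'=\sqrt\zeta\,\hat b(1-\hat b),\qquad \hat a=(1-\hat b)(1-2\zeta\hat b)_+,\qquad\gamma_1=2\sqrt\zeta.
$$

The first inequality in (12) follows from $\zeta(1+2\hat b)\ge1-\beta(1-2\zeta\hat b)_+$. Where $\hat a>0$, the left side of the second equals

$$
\hat b(1-\hat b)\big[(2\zeta-\sigma)(1-2\zeta\hat b)+2\zeta^2(1-\hat b)(1+4\hat b)\big]\ge0.
$$

Any corner of $\hat a$ is convex. By Lemma 3, again no front is steep.

In the remaining case, $\zeta<\min(1,\sigma/2)$, every slower front is a barrier to which Lemma 3 applies. So a steep front has speed $\gamma_F=\gamma_0$.

To exclude locking, evaluate $f_c$ on the front. It suffices to find $\chi>0$ with $\mathcal L\chi+f_c\chi<0$, such that $\chi'/\chi$ is bounded, nonnegative, and has limit at most $\gamma/2$ at $+\infty$. For then $e^{-\gamma\xi}(\chi\psi'-\chi'\psi)$ would be strictly increasing, yet would tend to zero at both ends.

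The choice $\chi=e^{\gamma\xi/2}$ works whenever $f_c<\gamma^2/4$. Put $W=f_c-\zeta=\beta(1-B)-\alpha A$. If $\zeta\ge1$, then $W<0$, which proves case 1. If $\zeta<1$, then $f_c<1$, so locking requires $\gamma<2$. Direct calculation gives

$$
\mathcal LW=(A+B)W+A\big[\delta(1-B)+\big(1-(\sigma+\zeta)^2-\beta^2\big)B\big].
$$

In case 2 this excludes a positive maximum of $W$. Its limits are $-\delta$ and $0$, so $W\le0$.

In case 3, Lemma 2 keeps $\gamma$ away from zero as $\zeta\to0$. Only orbit flip and locking limits are then possible. Take $\chi=Be^{2\zeta\xi/\gamma}$ and write $P=B'/B$. We have

$$
\frac{\mathcal L\chi+f_c\chi}{\chi}\le\zeta\Big(\frac{4\zeta}{\gamma^2}+\frac{4P}\gamma-1\Big)-\delta A.
$$

For small $\zeta$ this is negative wherever $P\le\gamma/8$. Elsewhere $A\ge C^{-1}$ by part 3 of Lemma 2, so it is again negative for small $\zeta$. ∎

Thus each of the three known types occurs. It remains to show that the fourth does.

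### The fourth limit occurs

**Theorem 4.** *For all $(\sigma,\zeta)$ in a neighborhood of $(33/2,3/4)$, every limit in Theorem 2 is of locking type. Moreover, the speeds of cyclic waves satisfy*

$$
\liminf_{\Lambda\to\infty}\gamma>\gamma_F.
$$

*Proof.* Until the last step, take $\alpha=73/4$, $\beta=1/4$ and $\gamma=2\sqrt\zeta=\sqrt3$. We use the level $b=s^2\in(0,1)$ of the invading species as a coordinate.

*Step 1: a bound on the slope of a front.* Put

$$
G(b)=\tfrac1{12}s(1-s)(1+10s).
$$

Using $24\sqrt3>83/2$ and expanding, we find for $1/8\le s<1$ that

$$
G(\gamma-G_b)-b(1-b)\ge\frac{1-s}{3456}\big[(4s-1)(6s-5)^2+2s+13\big]>0.\tag{15}
$$

For a front with speed $\sqrt3$, write $B'=g(B)$. Then $g(\gamma-g_b)\le b(1-b)$. By (15), $g-G$ increases wherever it is positive in this range. Both functions vanish at $b=1$, so

$$
g\le G\qquad(1/8\le s<1).\tag{16}
$$

Integrating $\mathcal LB<0$ from $-\infty$ also gives $g\le\sqrt3\,b$ for all $b$.

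*Step 2: there is no orbit flip.* Define $\hat b'=\hat bP(\hat b)$ and $\hat a=(1-\frac74\hat b)_+^6$, where

$$
P(b)=\begin{cases}\frac{\sqrt3}2\big(1-\frac{13}6b+2b^2\big),&b<1/4,\\ G(b)/b,&b>1/4.\end{cases}
$$

At $b=1/4$, $P$ drops from $7\sqrt3/24$ to $1/2$. The corners of $\hat a$ and $\hat b$ therefore have the signs required by (12).

For $b>1/4$, the first inequality in (12) follows from (15). For $b<1/4$, it is equivalent to

$$
(1-\tfrac74b)^6\ge1-\tfrac{21}2b+\tfrac{241}6b^2-65b^3+36b^4.
$$

On this range the difference is at least $b^2(5.77-42.19b+80b^2)$, and the quadratic factor has negative discriminant.

For the second inequality, put $X=7b/4<1$. We claim that $P\ge(1-X)/\sqrt2$. For $b<1/4$, this follows from $1-\frac{13}6b+2b^2\ge\frac56(1-X)$. For $b>1/4$, it follows from $P\ge\frac{11}{12}(1-s)$ and $1-X\le\frac98(1-s)$. Using the first inequality in (12), we obtain

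$$
\begin{aligned}
\frac{\mathcal L\hat a+\hat a(1-\hat a-\alpha b)}{6X\hat a}
&\ge\frac{5XP^2}{(1-X)^2}+\frac{1-b-\hat a/4}{1-X}+\frac{1-\hat a}{6X}-\frac{2\alpha}{21}\\
&\ge\frac{5X}2+\frac34+\Big(1-\frac{5X}2\Big)-\frac{2\alpha}{21}.
\end{aligned}
$$

This is nonnegative for all $\alpha\le147/8$. We have a barrier with speed $\sqrt3$ and rate $\sqrt3/2$, so Lemma 3 excludes steep fronts.

*Step 3: the retreating species is depleted.* We show that every front with speed $\sqrt3$ satisfies

$$
A\le F(B),\qquad F(b)=(1-b)^7e^{-b}.\tag{17}
$$

The function $\Theta=\log(A/F(B))$ tends to $0$ at $-\infty$. It tends to $-\infty$ at $+\infty$, because (16) gives

$$
\limsup_{\xi\to\infty}\Theta'\le\lambda_c^-+\tfrac{77}{24}=\tfrac12(\sqrt3-\sqrt{72})+\tfrac{77}{24}<0.
$$

Suppose that $\Theta$ has a positive maximum, at the level $B=s^2$. Put $h=g/(s(1-s^2))$. The conditions $\Theta'=0$ and $\mathcal L\Theta\le0$ give

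$$
\begin{aligned}
\alpha&\le h^2\big[(8-s^2)^2-7\big]+(8-s^2)\Big(1-\frac{A}{4(1-s^2)}\Big)+\frac{1-A}{s^2}\\
&\le h^2(57-15s^2)+8-s^2+\Big(\frac{1-A}{s^2}-2A\Big).
\end{aligned}
$$

The last bracket is at most $s^{-2}$. For $s\le1/2$ it is also at most $6-32s^4$, because $A>F\ge(1-s^2)^8\ge(1-4s^2)^2$.

For $s\ge1/8$ we have $h^2\le2s/9$, by (16) and the identity

$$
32s(1+s)^2-(1+10s)^2=(2s-1)^2(8s-1).
$$

Put $N(s)=\frac{38}3s-s^2-\frac{10}3s^3$. There are three cases.

- If $s\le1/8$, then $h^2\le3s^2/(1-s^2)^2<1/20$, so $\alpha<17$.
- If $1/8\le s\le1/2$, then $\alpha\le14+N-32s^4$. This function is concave, and its tangent at $s=2/5$ stays below $18.09$ on the interval.
- If $s\ge1/2$, then $\alpha\le8+N+s^{-2}$. Replacing $N$ by its tangent at $s=3/4$ gives a convex upper bound, whose values at $s=1/2$ and $s=1$ are below $18.15$.

Each case contradicts $\alpha=18.25$. This proves (17).

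*Step 4: there is no Belyakov–Devaney limit.* Suppose that (9) has a positive solution on a front with speed $\sqrt3$. Then the quadratic form of (11),

$$
E[\Psi]=\int\Big(\Psi'^2+\big[\alpha A-\tfrac14(1-B)\big]\Psi^2\Big)\,d\xi,
$$

is nonnegative for compactly supported $\Psi$. Indeed, it equals $\int\Psi_0^2\,((\Psi/\Psi_0)')^2$, where $\Psi_0=e^{-\gamma\xi/2}\psi$. We construct a function on which $E$ is negative.

By (17), the potential is at most $Q(B)$, where $Q(b)=\alpha F(b)-\frac14(1-b)$. This function is convex and has its minimum at some $b_0\in(4/25,1)$. Translate the front so that $B(0)=b_0$, and solve $\tilde b'=G(\tilde b)$ with $\tilde b(0)=b_0$. By (16), $B$ lies between $b_0$ and $\tilde b$ wherever $\tilde b\ge4/25$. Hence $Q(B)\le Q(\tilde b)$ there.

On this half-line, put $s=\sqrt{\tilde b}=(2+3w)/5$. Then $0\le w<1$ and $w'=(1-w)(5+6w)/24$. Take $\Psi=w^2(3-w)/2$, extended by zero to the left. Then $E[\Psi]\le I_1-I_2+I_3$, with the three terms as follows.

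The gradient term is

$$
I_1=\frac3{32}\int_0^1w^2(2-w)^2(1-w)(5+6w)\,dw=\frac{289}{2240}<0.1291.
$$

For the second term, $\int_0^1\Psi^2dw=33/140$, and the mean of $w$ with weight $\Psi^2$ is $215/264<5/6$. Jensen's inequality gives

$$
I_2=\frac14\int(1-\tilde b)\Psi^2d\xi=\frac{18}{25}\int_0^1\frac{7+3w}{5+6w}\Psi^2dw\ge\frac{18}{25}\cdot\frac{19}{20}\cdot\frac{33}{140}>0.1612.
$$

For the third term we use

$$
(1+s)^7e^{-s^2}\le\tfrac{11}2s(1+10s)\qquad(2/5\le s\le1).
$$

To check this, note that both sides have concave logarithms. The tangent at $s=2/3$ to the logarithm of the left side has endpoint values below $2.37$ and $4.09$. The logarithm of the right side has endpoint values above $2.39$ and $4.10$. Therefore

$$
\begin{aligned}
I_3=\alpha\int F(\tilde b)\Psi^2d\xi
&\le132\,\alpha\Big(\frac35\Big)^7\int_0^1\frac{2+3w}5(1-w)^6\Psi^2dw\\
&=2409\Big(\frac35\Big)^7\Big(\frac1{2310}+\frac{2/5}{3960}-\frac{7/20}{6435}-\frac{3/20}{10010}\Big)<0.0314.
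\end{aligned}
$$

Thus $E[\Psi]<-0.0007$. Since $Q(\tilde b)$ is integrable at $+\infty$, cutting $\Psi$ off linearly over $[R,2R]$ leaves $E$ negative for large $R$. So no front with speed $\sqrt3$ admits a positive solution of (9).

*Step 5: nearby parameters.* Suppose that limits of a type other than locking occur for a sequence of parameters tending to $(33/2,3/4)$. They are not resonances, since $\zeta<\sigma/2$.

The pair in Step 2 remains a barrier if its speed is increased by $C|\beta-\frac14|$. This is because $\hat a\hat b\le C\hat b'$, $\hat a'\le0$ and $\alpha<147/8$. By Lemma 3, the speeds of these limits tend to $\sqrt3$, whether they are of orbit flip or Belyakov–Devaney type. Applying Theorem 2 to a diagonal sequence of cyclic waves contradicts Step 4.

Finally, we use a known result: if $0<\beta<1<\alpha$ and $\gamma_F>2\sqrt{1-\beta}$, then a monotone front with speed $\gamma_F$ is steep [10, 11]. A locking limit has $\gamma>2\sqrt\zeta$ and is not steep, so its speed exceeds $\gamma_F$. Applying this to a sequence that realizes the lower limit of the speeds completes the proof. ∎

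## Discussion

With two species, the slowest invasion front is either pulled by its leading edge or pushed by its interior. For $\zeta<\sigma/2$, the Belyakov–Devaney and orbit flip limits correspond to these two possibilities. The trio of [4, 5] would therefore imply that long waves in this range always approach the two-species speed $\gamma_F$. Theorem 4 shows that this is false. Strong removal eliminates the retreating species well before the invader saturates, and the third species grows in the gap. A positive periodic wave must move fast enough to contain that growth.

Related mechanisms are known in other settings. We take the word "locking" from two-stage invasions, where an eigenvalue generated by one front ties a second species to it [14]. Invasion of a bistable interface by a third competitor is studied in [15]. Here the effect arises in the symmetric cyclic model with equal diffusion rates, and it determines the end of the dispersion relation.

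The prediction of spiral properties in [4] requires a far-field wave with frequency close to $\frac23\Omega_H$. Theorem 1 supplies such a wave for every $\sigma>0$ and $\zeta\ge0$. It does not construct the spiral core or explain the factor $\frac23$.

Several questions remain open. We have not proved uniqueness or stability of the waves, nor that a locking speed is independent of the subsequence. Theorems 3 and 4 also do not locate the boundary of the locking region. For example, at the value $\sigma=3.2$ used in [4], they confirm the reported limits for $\zeta\ge1$ and for small $\zeta$. For intermediate $\zeta$, the absence of locking still rests on the numerical evidence in [4, 5].
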